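# Optimizing positional scoring rules when a good rule exists

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the problem OptPSR, agents rank $d$ alternatives each, and we seek the positional scoring rule that best reproduces known pairwise relations of a true ranking. Caragiannis, Chatzigeorgiou, Krimpas and Voudouris gave a $1/d$-approximation algorithm and an inapproximability bound of $23/24$. We study the instances that motivate the problem, in which some rule violates only a small fraction $\eta$ of the relations. We give a randomized polynomial-time algorithm with approximation ratio $\Omega(1/(1+\eta d))$, so polynomially small noise improves the exponent of $d$. We then show that almost polynomially small noise does not. For every $\varepsilon>0$, it is NP-hard to satisfy more than a $d^{-1+\varepsilon}$ fraction of the relations even when $\eta\le 2^{-(\log d)^{1-\varepsilon}}$, and even when the whole true ranking is known. The proof rests on a new constant-query PCP with almost polynomially small error and arbitrarily small amortized free-bit complexity.

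## 1 Introduction

In peer grading and crowdsourced rating, each participant orders a few alternatives, and these short lists are merged into one ranking. A positional scoring rule does so by awarding points for each position. Caragiannis et al. [3] proposed choosing the points from data: given the votes and some pairwise relations known to be correct, find the scoring vector that satisfies relations of maximum total weight. They called this problem OptPSR. Their polynomial-time algorithms have approximation ratio $\Theta(1/d)$, and they asked whether a constant ratio is possible.

A negative answer need not say much about the intended use. If every scoring rule fits the data badly, there is little reason to look for the best one. In the experiments of [3], the best rules found satisfy between roughly 82% and 99.7% of the total weight. Moreover, when a perfect rule exists, linear programming finds it. This leads to the following question.

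> Suppose that some scoring rule is almost always right. How small must its error be before we can efficiently find a rule that does substantially better than the $1/d$ guarantee?

### 1.1 Our contribution

The *noise* $\eta$ of an instance is the fraction of the weight that an optimal rule violates. We answer the question up to the difference between polynomially and almost polynomially small noise.

Our algorithm `TrimSplit` has expected approximation ratio at least $1/(\mathrm e(\eta d+3))$, without knowing $\eta$ (Theorem 2). For $\eta\le d^{-a}$ with $0<a\le1$, this is $\Omega(d^{-1+a})$. In contrast, the algorithms of [3] can have ratio $O(1/d)$ even when $\eta=0$.

Our main result (Theorem 3) is that, for every $\varepsilon>0$, it is NP-hard to distinguish between the following cases:

- some rule satisfies at least a $1-2^{-(\log d)^{1-\varepsilon}}$ fraction of the constraints;
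- every rule satisfies at most a $d^{-1+\varepsilon}$ fraction.

So trying the $d$ approval rules is essentially optimal in the worst case, even under the promise that some rule is 99.9% correct. The same gap holds when the constraints are all pairs of a complete true ranking (Corollary 6).

Neither parameter has much room for improvement. By Theorem 2, the noise cannot be lowered to $d^{-a}$ with $a>\varepsilon$ unless $\mathrm{NP}\subseteq\mathrm{BPP}$. By algorithm `ApxPSR` of [3], the second bound cannot be lowered to $d^{-1+o(1)}$ unless NP has subexponential-time algorithms.

The main technical ingredient is a PCP theorem of independent interest (Theorem 4). It has polynomial size, perfect completeness, a constant number $Q$ of queries, and alphabet size $q\ge 2^{(\log n)^{1-\varepsilon}}$. Each test accepts at most $q^{\varepsilon Q}$ assignments, and the soundness error is at most $q^{-(1-\varepsilon)Q}$.

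### 1.2 Related work

Procaccia et al. [19] studied learning scoring rules from noiseless examples. With noise, OptPSR is the maximum feasible subsystem problem for strict homogeneous inequalities in nonnegative variables.

Amaldi and Kann [1] showed that feasible subsystem problems with mandatory constraints can encode independent set. This applies here through the inequalities $x_v>\sum_{v'\sim v}x_{v'}$. Together with [13, 21], it already gives $d^{1-\varepsilon}$-hardness for unrestricted OptPSR, and we do not claim that consequence as new. In those hard instances, however, every rule is bad. If a graph has a nearly spanning independent set, removing a maximal matching finds another one.

For nearly satisfiable systems, the closest results we know concern halfspaces. Sampling tolerates noise $O((\log d)/d)$ [15]. Distinguishing agreement $1-\varepsilon$ from $1/2+\varepsilon$ is NP-hard [10, 12]. Without sign restrictions on the variables, agreement $1/2$ is always attainable.

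Håstad [13] constructed PCPs with arbitrarily small amortized free-bit complexity. Near-optimal tradeoffs between queries and soundness are known for constant alphabets [14, 18, 20], and for sub-constant error under quasi-polynomial reductions [16]. Dinur, Fischer, Kindler, Raz and Safra [7] obtained almost polynomially small error with polynomial size and constantly many queries, but without amortization (see also [8]). Theorem 4 obtains both, starting from [7].

We borrow several ideas. Averaging noisy constraints into a valid cut for the ellipsoid method comes from work on noisy halfspaces [4, 5]. Splitting the coordinates into classes comes from [3]. Using accepting views as variables follows [9, 21], and our random forbidden symbols resemble the negative examples in hardness proofs for monomials [10]. Our PCP uses side conditions as in [13], a rank dichotomy as in [17], and the flat extension argument of Curto and Fialkow [6].

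### 1.3 Roadmap

Section 2 contains definitions and an equivalent view of the problem. Section 3 presents the algorithm. Section 4 proves the hardness results from the PCP theorem, which is proved in Section 5. Section 6 lists open problems.

## 2 Problem statement

A *profile* $\Pi$ is a collection of votes, each a strict order of $d$ alternatives. Let $\nu_i(z)$ be the number of votes that put alternative $z$ in position $i$. A scoring vector $s_1\ge\dots\ge s_d\ge0$ gives $z$ the score $\sum_i\nu_i(z)s_i$.

A *constraint* $(z,z')$ is satisfied if $z$ has strictly higher score than $z'$. As in [3], the input consists of a set $C$ of weighted constraints and the integers $\delta_i(z,z')=\nu_i(z)-\nu_i(z')$, collectively denoted $\boldsymbol\delta(\Pi)$. We scale the weights to sum to $1$. The *gain* of a rule is the weight it satisfies, and the maximum gain is $\mathrm{OPT}=1-\eta$. Logarithms are to base $2$.

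Put $x_i=s_i-s_{i+1}$, with $s_{d+1}=0$. Scoring vectors correspond bijectively to vectors $x\in\mathbb R^d_{\ge0}$. Summation by parts turns a constraint into
$$g\cdot x>0,\qquad\text{where } g_i=\sum_{j\le i}\delta_j(z,z').$$
We identify the constraint with the integer vector $g$ and write $w_g$ for its weight.

**Example 1.** Consider the constraints $d\,x_i>\sum_{j\ne i}x_j$ for $i\in[d]$, with equal weights (a variant of the tight example in [3]). The vector $x=(1,\dots,1)$ satisfies all of them, but constraint $i$ requires $x_i>0$. Algorithms `BestApproval` and `ApxPSR`$_k$ of [3] return vectors $x$ with at most $1$ and $k$ nonzero entries, respectively. Their gains are therefore at most $1/d$ and $k/d$. ∎

Conversely, arbitrary inequalities can be realized by balanced profiles.

**Lemma 1.** *Let $v^1,\dots,v^m\in\mathbb Z^{d-1}$ sum to zero, where $m\ge d$, and let $B\ge 2\max_j\|v^j\|_\infty$ be a positive integer. There is a profile with $mB$ votes in which each of the alternatives $z_1,\dots,z_m$ appears $dB$ times and $z_j$ has score*
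$$B\sum_{i\le d}s_i+\sum_{i<d}v^j_ix_i .$$
*It can be constructed in time polynomial in $m$ and $B$.*

*Proof.* Set $v_0^j=v_d^j=0$ and $\nu_i(z_j)=B+v^j_i-v^j_{i-1}\ge0$. These counts give the stated scores. Join position $i$ to alternative $z_j$ by $\nu_i(z_j)$ parallel edges. Positions have degree $mB$, and alternatives have degree $dB\le mB$. By König's edge-coloring theorem, the edges split into $mB$ matchings. Each matching covers all positions and thus defines a vote. ∎

## 3 Approximating OptPSR

A constraint without a positive coefficient is never satisfied, so we discard such constraints and rescale the remaining weights. For a strictly positive vector $x$, let $c(g,x)$ be the least number of negative terms that must be deleted from $\sum_i g_ix_i$ to leave a positive sum. It is computed by deleting the most negative terms first. Put
$$\bar c(x)=\sum_g w_g\,c(g,x).$$
Our algorithm finds a vector for which $\bar c$ is small, and then keeps a random subset of its coordinates.

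> **Algorithm 1: `TrimSplit`**
>
> **Input:** $d$, $\boldsymbol\delta(\Pi)$, $C$. **Output:** a scoring vector.
>
> For $\kappa=0,1,\dots,d$:
> 1. Run the ellipsoid search described below for a vector $x>0$ with $\bar c(x)\le\kappa+1$. If it exceeds its polynomial step bound, go to the next $\kappa$.
> 2. Put each coordinate independently and uniformly into one of $\kappa+2$ classes.
> 3. For each class, form a candidate by setting the coordinates of $x$ outside that class to zero.
>
> Return the scoring vector of the candidate with the highest gain.

**Theorem 2.** *`TrimSplit` runs in polynomial time. On an instance with noise $\eta$, its expected gain is at least $\mathrm{OPT}/(\mathrm e(\eta d+3))$.*

*Proof.* Assume $\mathrm{OPT}>0$. The retained constraints have original weight at least OPT, and discarding the others does not increase the noise. So it suffices to show that iteration $\kappa=\lceil\eta d\rceil$ achieves expected gain $1/(\mathrm e(\kappa+2))$ under the rescaled weights.

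**The search.** Let $C^*$ be the set of constraints satisfied by an optimal rule, and let
$$\mathcal K=\{y\in(0,1)^d: g\cdot y>0\text{ for all }g\in C^*\}.$$
The system $y_i\ge1$ ($i\in[d]$), $g\cdot y\ge1$ ($g\in C^*$) is feasible, so it has a solution of polynomial bit length. Scaling this solution shows that $\mathcal K$ contains a ball of radius $2^{-\mathrm{poly}}$.

Although $C^*$ is unknown, we can cut every unsuccessful point $x$ away from $\mathcal K$. This is immediate if some $x_i\le0$. So suppose $x>0$ and $\bar c(x)>\kappa+1$.

Fix a constraint $g$ and write $c=c(g,x)$. If $c=0$, put $h^g=0$. Otherwise, let $Z$ be the sum of the positive terms $g_ix_i$, let $b_1\ge b_2\ge\cdots$ be the absolute values of the negative terms, and put
$$h_i^g=\min\{-g_i/b_c,\ 1/x_i\}.$$
Deleting $c-1$ terms does not suffice, so $\sum_{j\ge c}b_j\ge Z$. Hence
$$h^g\cdot x=c-1+\frac{\sum_{j\ge c}b_j-Z}{b_c}\ge c-1.$$
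The bound $h^g\cdot x\ge c-1$ also holds when $c=0$.

Now let $y\in\mathcal K$. If $g\in C^*$, the first term of the minimum gives $h^g\cdot y\le0$. For every $g$, the second gives $h^g\cdot y\le\sum_iy_i/x_i$. Define
$$H_i=\sum_gw_gh_i^g-\frac{\kappa}{d\,x_i}.$$
The constraints outside $C^*$ have weight at most $\eta$, so
$$H\cdot y\le\Big(\eta-\frac\kappa d\Big)\sum_i\frac{y_i}{x_i}\le0<\bar c(x)-1-\kappa\le H\cdot x .$$
This is a separating hyperplane computable in polynomial time. The ellipsoid method [11] keeps $\mathcal K$ inside an ellipsoid of geometrically decreasing volume. It must therefore reach a successful point within polynomially many steps.

**The rounding.** Let $k=\kappa+2$. For a constraint $g$, first reveal the classes of all coordinates other than its $c(g,x)$ deleted ones. The revealed terms have a positive sum, so their sum within some class is positive. With probability $(1-1/k)^{c(g,x)}$, no deleted coordinate joins this class, and its candidate satisfies $g$. By convexity, the expected total gain of the $k$ candidates is at least
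$$\sum_gw_g(1-1/k)^{c(g,x)}\ge(1-1/k)^{\bar c(x)}\ge(1-1/k)^{k-1}\ge1/\mathrm e.$$
The best candidate has at least a $1/k$ share of this total. ∎

## 4 Hardness of approximation

**Theorem 3.** *For every constant $\varepsilon\in(0,1)$, it is NP-hard to distinguish instances of OptPSR with*
$$\mathrm{OPT}\ge1-2^{-(\log d)^{1-\varepsilon}}\qquad\text{from those with}\qquad\mathrm{OPT}\le d^{-1+\varepsilon}.$$
*This holds even if the votes are listed explicitly, all alternatives appear equally often, and the constraints are acyclic and equally weighted.*

We use two tools. A *test system* consists of cells, each holding a symbol, and a multiset of tests. A test reads some cells and lists the assignments to them that it accepts. The *value* of the system is the largest fraction of tests that accept a common assignment to all cells.

**Theorem 4.** *For all constants $\beta_0,\zeta\in(0,1)$, there are constants $\beta\in[\beta_0,1)$ and $Q$, and a polynomial-time reduction from 3SAT formulas of size $n$ to test systems, with the following properties for large $n$.*

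1. *The alphabet is $\mathbb F_q$, where $q$ is a power of $16$ and $\log q=\Theta((\log n)^\beta)$.*
2. *Each test reads at most $Q$ cells and accepts at most $q^{\zeta Q}$ assignments.*
3. *The value is $1$ if the formula is satisfiable, and at most $q^{-(1-\zeta)Q}$ otherwise.*

**Theorem 5** (Zuckerman [21]). *For every constant $\sigma>0$ there is a constant $K$ with the following property. For large powers of two $N$ and $N^{-o(1)}\le\tau\le1/2$, one can construct in time $\mathrm{poly}(N)$ a map $\Gamma:[N]\times[J]\to[N']$ with*
$$N'\ge N^{1/K},\qquad J\le \frac{K\log N}{\log(1/\tau)},$$
*such that $|\Gamma(X\times[J])|\ge\tau N'$ whenever $|X|\ge N^\sigma$.*

*Proof of Theorem 3.* Put $\sigma=\varepsilon/3$ and take $K$ from Theorem 5. Apply Theorem 4 with $\beta_0=1-\varepsilon/2$ and $\zeta=\min\{1/6,\sigma/(4K)\}$.

**Description of the reduction.** Let $\tau=q^{-Q/4}$. Choose a power of two $N$, with $n\le N\le\mathrm{poly}(n)$, such that $N^{1/K}$ is at least the number of tests. Map $[N']$ onto the tests as evenly as possible. Through $\Gamma$, each $r\in[N]$ then defines a *bundle* of $J$ tests. Taking preimages under the even map at most doubles densities. Therefore:

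(B) A set containing less than a $\tau/2$ fraction of the tests contains fewer than $N^\sigma$ whole bundles.

A *view* of bundle $r$ is an assignment to the cells it reads that all its tests accept. Let $P_r$ be the set of these views, regarded as distinct for distinct bundles. Then
$$|P_r|\le q^{\zeta QJ}\le N^{4K\zeta}\le N^\sigma .$$
Set $d=\lceil N^{1+\sigma}\rceil+1$, and give each view $v$ its own coordinate $x_v$ among the first $d-1$. Note that $\log d=\Theta(\log n)$.

Next we define a random set of *forbidden* symbols. Fix $I\subset\mathbb F_q$ of size $q^{3/4}$ and let $J'=\lceil4\log N/\log q\rceil$. For independent uniform $a_j,b_j\in\mathbb F_q$, put
$$\Phi=\{c\in\mathbb F_q: a_jc+b_j\in I\text{ for some }j\in[J']\}.$$
There are $q^{2J'}\le N^8q^2$ equally likely choices, and the following hold.

(F1) Each symbol is forbidden with probability at most $J'q^{-1/4}$.

(F2) Each set of $\sqrt q$ symbols is disjoint from $\Phi$ with probability at most $1/N$.

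For (F2), fix $j$. The number of symbols of the set that are mapped into $I$ is a sum of pairwise independent indicators with total mean $q^{1/4}$. By Chebyshev's inequality it is zero with probability at most $q^{-1/4}$, and the $J'$ trials are independent.

Let $E_{r,\Phi}$ be the set of views, of any bundle, that assign a forbidden symbol to a cell read by bundle $r$. For every $r$ and every choice of the $a_j,b_j$, we include the inequality
$$\sum_{v\in P_r}x_v-d\sum_{v\in E_{r,\Phi}}x_v>0. \tag{1}$$

Let $g^1,\dots,g^R\in\mathbb Z^{d-1}$ be the coefficient vectors, so that $d\le R\le\mathrm{poly}(n)$. Apply Lemma 1 to $g^1,\dots,g^R,0,-\sum_jg^j$. Require, with equal weights, that each of the first $R$ alternatives beat the alternative with vector $0$. These constraints are exactly (1), and the profile has polynomial size.

**Proof of correctness.** Suppose that some assignment passes all tests. Let $x$ be the indicator vector of its $N$ views. The left side of (1) equals $1$ unless one of the at most $QJ$ cells read by bundle $r$ holds a forbidden symbol. By (F1), and since $J,J'=O(\log n)$, the violated fraction is at most
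$$QJJ'q^{-1/4}\le2^{-(\log d)^{1-\varepsilon}}$$
for large $n$.

Now suppose that the formula is unsatisfiable, and let $x\ge0$ be arbitrary. Scan the views in non-increasing order of $x_v$. For each cell $p$, let $L_p$ consist of the first $\sqrt q$ distinct symbols assigned to $p$ during the scan, or of all of them if there are fewer.

Call a test *listed* if it accepts an assignment whose symbols all come from these lists. If each cell picks a random symbol from its list (an arbitrary symbol if the list is empty), each listed test accepts with probability at least $q^{-Q/2}$. The fraction of listed tests is therefore at most
$$q^{Q/2}q^{-(1-\zeta)Q}\le q^{-Q/3}<\tau/2 .$$
By (B), all but at most $N^\sigma$ bundles contain a test that is not listed.

Consider such a bundle $r$. If $P_r$ is empty, then (1) fails for every $\Phi$. Otherwise let $v$ be the first view of $P_r$ in the scan. It assigns to some cell $p$ a symbol outside $L_p$. Hence $|L_p|=\sqrt q$, and every symbol of $L_p$ is assigned to $p$ by a view $v'$ with $x_{v'}\ge x_v$.

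If $\Phi$ meets $L_p$, one of these views lies in $E_{r,\Phi}$. The left side of (1) is then at most $|P_r|x_v-dx_v\le0$. By (F2), the gain of $x$ is at most
$$N^{\sigma-1}+1/N\le d^{-1+\varepsilon}$$
for large $n$. ∎

Knowing the entire true ranking does not help.

**Corollary 6.** *The gap of Theorem 3 remains NP-hard when $C$ consists of all pairs of a ranking of all alternatives, with equal weights and with $\boldsymbol\delta(\Pi)$ given in binary. If the votes must be listed explicitly, distinguishing $\mathrm{OPT}\ge1-2^{-(\log d)^{1-\varepsilon}}$ from $\mathrm{OPT}\le\varepsilon$ remains NP-hard for such $C$.*

*Proof.* Run the reduction above with $\varepsilon/2$, and call its two thresholds $1-\eta_0$ and $\gamma_0$. Put $\tilde g^j=dg^j-(1,\dots,1)$ and $G=d^2+1$. For $i\in[L]$ and $j\in[R]$, create an alternative $z_{ij}$ with vector $j(RG)^i\tilde g^j$. Rank these alternatives by decreasing multiplier $j(RG)^i$. Add one last alternative whose vector makes the sum zero, and apply Lemma 1. Below, $x$ is restricted to its first $d-1$ coordinates.

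In the satisfiable case, the indicator vector has $\tilde g^j\cdot x=d-N>0$ for all but an $\eta_0$ fraction of the indices $j$. The corresponding alternatives are ordered correctly among themselves. Thus $\mathrm{OPT}\ge1-2\eta_0-2/R$.

In the unsatisfiable case, fix $x\ge0$. All but a $\gamma_0$ fraction of the indices satisfy
$$-G\|x\|_1\le\tilde g^j\cdot x\le-\|x\|_1 .$$
For two such indices $j,j'$ and $i>i'$,
$$j(RG)^i\,\tilde g^j\cdot x\le-(RG)^i\|x\|_1\le j'(RG)^{i'}\,\tilde g^{j'}\cdot x ,$$
so the constraint $(z_{ij},z_{i'j'})$ is violated. Thus $\mathrm{OPT}\le2\gamma_0+2/R+1/L$.

For the first claim take $L=d$; the counts have polynomial bit length. For the second take $L=\lceil2/\varepsilon\rceil$; the counts are polynomially bounded. ∎

## 5 A PCP with few accepting assignments

We now prove Theorem 4. Apart from the parameters of that theorem, notation in this section is local. We start from the following result.

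**Theorem 7** (Dinur, Fischer, Kindler, Raz and Safra [7]). *For every $\beta_0\in(0,1)$ there are constants $\beta\in[\beta_0,1)$ and $D$ with the following property. Given a 3SAT formula of size $n$ and a field $\mathbb K$ with $\log|\mathbb K|=\Theta((\log n)^\beta)$, one can construct in polynomial time a system of quadratic equations over $\mathbb K$, each in at most $D$ variables. If the formula is satisfiable, so is the system. Otherwise, every assignment satisfies at most a $2/|\mathbb K|$ fraction of the equations.*

By padding, we assume that each equation lists exactly $D\ge2$ distinct variables.

The idea is to place equations on the lines of a grid of constant size. Each line is checked against short hashes stored at its points. Every hash is reused by many lines, so few symbols determine all answers, while every cheating line incurs its own chance of rejection.

### 5.1 Description of the tests

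Choose an integer $t$ with $(3t+1)/(t^2+1)<\zeta$, and set
$$u=t^2,\qquad\rho=u+t,\qquad k=Dt,\qquad h=(k+1)\rho .$$
The grid $[D]^k$ has $D^k$ *points* and $\Lambda=kD^{k-1}=tD^k$ axis-parallel *lines*. Each point lies on $k$ lines.

Let $M\ge u\Lambda$ be a constant multiple of $\rho!$. Let $q$ be a power of $16$ with $\log q=\Theta((\log n)^\beta)$, and put $\mathbb F=\mathbb F_q$. Apply Theorem 7 with $\mathbb K=\mathbb F_{q^M}$. Fix a basis $\omega=(\omega_1,\dots,\omega_M)$ of $\mathbb K$ over $\mathbb F$.

**Tables.** Each *slot* $(j,s)\in[k]\times[D]$ has its own vector $\xi_{j,s}$ of $M$ indeterminates. A point $p$ owns the slots $(j,p_j)$ for $j\in[k]$. A line owns the slots of its points. Thus a line in direction $j$ owns $(j,1),\dots,(j,D)$ and one slot for each $j'\ne j$.

Given equations $e_1,\dots,e_k$, the *name* of slot $(j,s)$ is the $s$-th variable of $e_j$. A line $\lambda$ in direction $j$ uses a *table* identified by $\lambda$, the equation $e_j$, and the names of its other $k-1$ slots. In particular, distinct lines use distinct tables.

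For a given table, let $W_i$ be the space of polynomials over $\mathbb F$ of degree at most $i$ in the indeterminates of the line. Regard $e_j$ as a polynomial that must vanish, and expand
$$e_j(\omega\cdot\xi_{j,1},\dots,\omega\cdot\xi_{j,D})=\sum_{i=1}^M\omega_iE_i(\xi),\qquad E_i\in W_2. \tag{2}$$
The table has one cell for each element of the quotient space
$$V=W_{2h}\Big/\sum_iE_iW_{2h-2}.$$

**Tests.** Let $\mathcal U$ be the $\mathbb F$-vector space of formal polynomials
$$P(Y)+\sum_{i,i'\in[t]}c_{ii'}Z_iZ'_{i'},$$
where $P$ has degree at most $\rho$ in $Du$ variables $Y$. There is one test for each outcome of the following independent uniform choices.

1. Choose equations $e_1,\dots,e_k$.
2. For each point $p$, choose a tuple $\phi_p$ of $u$ polynomials over $\mathbb F$ of degree at most $k$ in the indeterminates of $p$.
3. For each line $\lambda$, choose $r_1,\dots,r_t,r'_1,\dots,r'_t\in W_h$. Let $\iota_\lambda:\mathcal U\to V$ be the linear map that substitutes $(\phi_p)_{p\in\lambda}$, $r$, $r'$ for $Y$, $Z$, $Z'$.
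4. For each line $\lambda$, choose $f\in W_{2h}$ and $U_0,\dots,U_u\in\mathcal U$. Read the cells $f+\iota_\lambda(U_i)$ of its table.

A *guess* consists of $y_p\in\mathbb F^u$ for each point and $z_\lambda,z'_\lambda\in\mathbb F^t$ for each line. It defines linear functionals on $\mathcal U$ by
$$\ell_\lambda(U)=U\big((y_p)_{p\in\lambda},z_\lambda,z'_\lambda\big).$$
The test accepts if there are a guess and elements $b_\lambda\in\mathbb F$ such that, for all $\lambda$ and $i$, the $i$-th cell read on $\lambda$ holds $b_\lambda+\ell_\lambda(U_i)$.

Each test reads at most $Q=(u+1)\Lambda$ cells. There are $q^{uD^k+2t\Lambda}=q^{3t\Lambda}$ guesses, so a test accepts at most $q^{(3t+1)\Lambda}\le q^{\zeta Q}$ assignments. All vector spaces have constant dimension, so the construction takes polynomial time.

If the equations have a common solution, write its values in the basis $\omega$ and fill each cell by evaluating its polynomial at these coordinates. This is well defined by (2), and every test accepts. It remains to prove soundness.

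### 5.2 Decoding a single table

First we show that an arbitrary table does little better than a randomly drawn linear function.

**Lemma 8.** *For every $A:V\to\mathbb F$ there is a distribution $\mu$ on the dual space $V^*$ with the following property. For every linear $\iota:\mathcal U\to V$ and every $\ell\in\mathcal U^*$,*
$$\Pr_{f,U_0,\dots,U_u}\big[\exists b\ \forall i:\ A(f+\iota(U_i))=b+\ell(U_i)\big]\le2^u\Big(q^{-u}+\Pr_{\alpha\sim\mu}[\alpha\circ\iota=\ell]\Big).$$

*Proof.* Fix a nontrivial additive character $\psi$ of $\mathbb F$. For $c\ne0$, expand
$$\psi(cA(f))=\sum_{\alpha\in V^*}\hat A_c(\alpha)\psi(c\alpha(f)).$$
By Parseval's identity, $\mu(\alpha)=\frac1{q-1}\sum_{c\ne0}|\hat A_c(\alpha)|^2$ is a distribution.

Let $\pi_b(f)=\Pr_U[A(f+\iota(U))-\ell(U)=b]$. The probability in the statement is
$$\mathbb E_f\sum_b\pi_b^{u+1}\le2^u\Big(q^{-u}+\mathbb E_f\sum_b(\pi_b-1/q)^2\Big),$$
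by convexity and $|\pi_b-1/q|\le1$. Applying Parseval's identity on $\mathbb F$ and then on $V$ gives
$$\mathbb E_f\sum_b(\pi_b-1/q)^2=\frac1q\sum_{c\ne0}\mathbb E_f\Big|\mathbb E_U\,\psi\big(cA(f+\iota(U))-c\ell(U)\big)\Big|^2=\frac1q\sum_{c\ne0}\ \sum_{\alpha\circ\iota=\ell}|\hat A_c(\alpha)|^2 .$$
The last expression is at most $\Pr_\mu[\alpha\circ\iota=\ell]$. ∎

The *rank* of $\alpha\in V^*$ is the rank of the symmetric bilinear form $B(r,r')=\alpha(rr')$ on $W_h$. A functional of low rank yields a short list of solutions.

**Lemma 9.** *Suppose that $\alpha(1)=1$ and $\alpha$ has rank at most $\rho$. There is a set $S(\alpha)$ of at most $\rho$ common zeros of $E_1,\dots,E_M$, with coordinates in $\mathbb K$, with the following property. If $\phi\in W_k^w$ and $y\in\mathbb F^w$ satisfy $\alpha(P(\phi))=P(y)$ for all $P$ of degree at most $\rho$, then $\phi(a)=y$ for some $a\in S(\alpha)$.*

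*Proof.* The ranks of $B$ on $W_{k\rho},\dots,W_h$ are $\rho+1$ non-decreasing integers in $[1,\rho]$. So the ranks on $W_m$ and $W_{m+1}$ agree for some $k\rho\le m<h$. Let $\mathcal A$ be the quotient of $W_{m+1}$ by the radical of $B$ on that space. Then $\dim\mathcal A\le\rho$, the form $B$ is nondegenerate on $\mathcal A$, and $W_m$ maps onto $\mathcal A$.

Enumerate the indeterminates as $\xi_1,\xi_2,\dots$ and define $X_i[r]=[\xi_ir]$ for $r\in W_m$. Since $B(\xi_ir,r')=B(r,\xi_ir')$ for $r,r'\in W_m$, each $X_i$ is a well-defined self-adjoint operator on $\mathcal A$. Consequently,
$$B(X_iX_{i'}[r],[r'])=\alpha(\xi_i\xi_{i'}rr'),$$
so the operators commute. Likewise $B(E_i(X)[r],[r'])=\alpha(E_irr')=0$, so $E_i(X)=0$. By induction on the degree, $[r]=r(X)[1]$ for $r\in W_m$. Hence
$$\alpha(r)=B(r(X)[1],[1])\qquad(r\in W_m). \tag{3}$$

Every eigenvalue of an $X_i$ has degree at most $\rho$ over $\mathbb F$, so it lies in $\mathbb K$ because $\rho!$ divides $M$. Extend scalars to $\mathbb K$ and put the commuting operators simultaneously in upper triangular form. Let $a^l$ be the vector of their $l$-th diagonal entries, and let $S(\alpha)$ be the set of these vectors. They are zeros of every $E_i$.

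Suppose that for every $l$ there is an index $i_l$ with $\phi_{i_l}(a^l)\ne y_{i_l}$. Put
$$P(Y)=\prod_l\big(Y_{i_l}-\phi_{i_l}(a^l)\big).$$
Then $P(y)\ne0$. The $l$-th factor of $P(\phi(X))$ maps the span of the first $l$ basis vectors into the span of the first $l-1$, so $P(\phi(X))=0$. Since $P(\phi)$ has degree at most $k\rho\le m$, equation (3) gives $\alpha(P(\phi))=0$. This contradicts the hypothesis, which extends to coefficients in $\mathbb K$ by linearity. ∎

### 5.3 Proof of soundness

Suppose that the formula is unsatisfiable, and fix the contents of all cells. Before choosing a test, draw independently for every table a functional from its distribution in Lemma 8. Let $\alpha_\lambda$ be the functional of the table used by line $\lambda$. For a fixed guess, say that $\lambda$ *matches* if $\alpha_\lambda\circ\iota_\lambda=\ell_\lambda$.

The choices in step 4 are independent across lines, and distinct lines use distinct tables. Take a union bound over guesses, apply Lemma 8 to each line, and expand the product. The acceptance probability is at most
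$$2^{u\Lambda}\sum_{\text{guesses}}\ \sum_{\mathcal I}q^{-u(\Lambda-|\mathcal I|)}\Pr[\text{all lines of }\mathcal I\text{ match}], \tag{4}$$
where $\mathcal I$ ranges over sets of lines. We show that each probability in (4) is $O(q^{-u|\mathcal I|})$. Hidden constants depend only on $D$ and $t$.

Put $S_\lambda=S(\alpha_\lambda)$ if Lemma 9 applies to $\alpha_\lambda$, and $S_\lambda=\emptyset$ otherwise. Write $a|_p$ for the restriction of $a$ to the slots of point $p$. A point $p\in\lambda$ is *private* for $a\in S_\lambda$ if $a|_p\ne a'|_p$ for every other line $\lambda'$ through $p$ and every $a'\in S_{\lambda'}$.

**Private points exist.** Fix the functionals of all tables, a line $\lambda$ in direction $j$, and all equations except $e_j$. The table of another line through the $s$-th point of $\lambda$ depends on $e_j$ only through the name of slot $(j,s)$.

For each variable $\mathsf v$ of the quadratic system, define a list as follows. For every $s$, every other line $\lambda'$ through the $s$-th point, and every $a'$ in the set $S_{\lambda'}$ that arises when slot $(j,s)$ is named $\mathsf v$, include the value $\omega\cdot a'_{j,s}\in\mathbb K$. Each list has at most $Dk\rho$ elements and does not depend on $e_j$.

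Suppose that some $a\in S_\lambda$ has no private point. Then each value $\omega\cdot a_{j,s}$ lies in the list of the $s$-th variable of $e_j$. These values solve $e_j$, because (2) is a polynomial identity over $\mathbb K$. A random assignment from the lists satisfies each such equation with probability at least $(Dk\rho)^{-D}$. By Theorem 7, such equations form at most a $2(Dk\rho)^D/|\mathbb K|$ fraction of the system.

Take a union bound over lines and use $M\ge u\Lambda$. Except with probability $O(q^{-u\Lambda})$, every element of every $S_\lambda$ has a private point. Fix equations and functionals for which this holds. The choices in steps 2 and 3 remain uniform. A line with $\alpha_\lambda(1)\ne1$ cannot match, so assume that $\mathcal I$ has no such line.

**Lines of rank above $\rho$.** Matching requires $\alpha_\lambda(r_ir'_{i'})=z_{\lambda,i}z'_{\lambda,i'}$ for all $i,i'$. The $t$ functionals $B(r_i,\cdot)$ are independent and uniform in a space of dimension above $\rho$. They are linearly dependent with probability at most $q^{t-\rho}=q^{-u}$. Otherwise, the $t\times t$ matrix $(\alpha_\lambda(r_ir'_{i'}))$ is uniform, and it takes the prescribed value with probability $q^{-u}$.

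So each such line meets this necessary condition with probability at most $2q^{-u}$. These events are independent of one another and of the tuples $\phi_p$.

**Lines of rank at most $\rho$.** Let $\mathcal I_0$ be the set of these lines in $\mathcal I$. If they all match, Lemma 9 gives elements $a_\lambda\in S_\lambda$ with $\phi_p(a_\lambda|_p)=y_p$ for all $p\in\lambda$. Fix one of the at most $\rho^\Lambda$ choices of these elements, and assign each $\lambda\in\mathcal I_0$ to a private point of $a_\lambda$.

Suppose that $m\le k$ lines are assigned to $p$. Their vectors $a_\lambda|_p$ are distinct, so polynomials over $\mathbb K$ of degree at most $k$ can take arbitrary values on them. The evaluation vectors of polynomials over $\mathbb F$ therefore span $\mathbb K^m$ over $\mathbb K$, and form an $\mathbb F$-space of dimension at least $m$. Each of the $u$ polynomials in $\phi_p$ thus takes its prescribed values with probability at most $q^{-m}$.

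The tuples $\phi_p$ are independent, so the necessary condition for $\mathcal I_0$ has probability at most $\rho^\Lambda q^{-u|\mathcal I_0|}$.

Combining the three estimates, all lines of $\mathcal I$ match with probability $O(q^{-u|\mathcal I|})$. Hence (4) is
$$O(q^{3t\Lambda-u\Lambda})=O(q^{(3t+1)\Lambda-Q}).$$
Since $(3t+1)\Lambda<\zeta Q$, this is at most $q^{-(1-\zeta)Q}$ for large $n$. This proves Theorem 4. ∎

## 6 Conclusions and open problems

We have studied when the existence of a good scoring rule helps in finding one. Noise $d^{-a}$ allows the ratio $\Omega(d^{-1+a})$. Noise $2^{-(\log d)^{1-\varepsilon}}$, and in particular any constant noise, allows no improvement in the exponent unless P = NP.

Two gaps remain. First, we do not cover every subpolynomial noise rate; $d^{-1/\log\log d}$ is an example. Suppose that Theorem 7 holds for $\beta=1$, which is an algebraic form of the sliding scale conjecture [2]. Our proofs would then give Theorem 3 with noise $d^{-c}$ for some $c=c(\varepsilon)>0$, closing this gap. Second, we do not know whether the exponent $-1+a$ of `TrimSplit` is optimal for noise $d^{-a}$.

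Finally, all our statements concern worst-case profiles. It would be useful to identify properties of real votes, beyond the existence of a good rule, that explain why simple rules perform so well in the experiments of [3].
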